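\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand\Cbb{\mathbb{C}}
\newcommand\Mbb{\mathbb{M}}
\newcommand\Pbb{\mathbb{P}}
\newcommand\Qbb{\mathbb{Q}}
\newcommand\Sbb{\mathbb{S}}
\newcommand\Jcal{\mathcal{J}}
\newcommand\ZF{\mathsf{ZF}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\GB{\mathsf{GB}}
\newcommand\GCH{\mathsf{GCH}}
\newcommand\PFA{\mathsf{PFA}}
\newcommand\HOD{\mathrm{HOD}}
\newcommand\Ord{\mathrm{Ord}}
\newcommand\Add{\mathrm{Add}}
\newcommand\dom{\operatorname{dom}}
\newcommand\rest{\upharpoonright}
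\newcommand\forces{\Vdash}
\newcommand\seq[1]{\langle #1 \rangle}

\title{Inner Mantles and Iterated HOD from a Single Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reitz and Williams state that for every ordinal $\eta$ some class forcing makes
the ground model both the $\eta$-th inner mantle and the $\eta$-th iterated
$\HOD$ of the extension, with neither sequence stabilizing earlier. We give a
short proof for every successor ordinal $\eta$, finite or transfinite. It uses
one product of ground model Cohen forcings and treats the two sequences
together. We do not prove the statement for limit $\eta$. The original argument
has an error at limit stages, and we show that if the ground model satisfies
the proper forcing axiom then the statement is false for every limit $\eta$ of
countable cofinality.
\end{abstract}

\maketitle

\section{Introduction and history}

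An inner model of $\ZFC$ is called a \emph{ground} if the universe is a
set-generic extension of it. By a theorem of Laver \cite{Lav07} and Woodin
\cite{Woo11}, a single formula with varying parameters defines all the grounds.
Their intersection, the \emph{mantle}, is therefore a definable class, and
Usuba \cite{Usu17} proved that it satisfies $\ZFC$.

Fuchs, Hamkins, and Reitz \cite{FHR15} showed that every model of $\ZFC$ is the
mantle and the $\HOD$ of a class forcing extension. They conjectured a version
of this for transfinite iterates of the mantle. The first main theorem of Reitz
and Williams \cite{RW19} asserts the following for every ordinal $\eta$.
\begin{itemize}
\item[$(*_\eta)$] There is a class forcing, uniformly definable in $\eta$, in
whose extension the ground model is both the $\eta$-th inner mantle and the
$\eta$-th iterated $\HOD$, and neither sequence stabilizes before $\eta$.
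\end{itemize}
We give a simpler proof of this statement at all successor ordinals. (The case
$\eta=0$ is trivial.)

\begin{maintheorem}\label{main:successor}
For every ordinal $\eta$ the statement $(*_{\eta+1})$ holds. Moreover, in the
extension the $j$-th inner mantle equals the $j$-th iterated $\HOD$ for every
$j\le\eta+1$.
\end{maintheorem}

For limit $\eta$ this falls short of $(*_\eta)$: both sequences decrease for
$\eta$ steps, but they reach the ground model one step late. The second main
theorem shows that the extra step cannot in general be removed.

\begin{maintheorem}\label{main:limit}
Suppose that $V$ satisfies $\PFA$ and that $\eta$ is a limit ordinal of
countable cofinality in $V$. Let $N$ be a model of G\"odel--Bernays set theory
in which $V$ is an inner model.
\begin{enumerate}
\item If $V$ is the $\eta$-th iterated $\HOD$ of $N$, then the sequence of
iterated $\HOD$s stabilizes before $\eta$.
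\item If $V$ is the $\eta$-th inner mantle of $N$, and every $\omega$-sequence
of ordinals in $N$ is in $V$, then the sequence of inner mantles stabilizes
before $\eta$.
\end{enumerate}
In particular, $(*_\omega)$ fails in every model of $\PFA$.
\end{maintheorem}

Since $\PFA$ is consistent relative to a supercompact cardinal, the theorem of
\cite{RW19} has no proof at full strength unless supercompact cardinals are
inconsistent. We also show, with no extra hypothesis, that the limit step of
\cite{RW19} fails for the forcing used there. That step is needed for all
infinite $\eta$, so Main Theorem~\ref{main:successor} repairs the transfinite
successor cases as well as simplifying them. We leave open $(*_\eta)$ for
$\eta$ of uncountable cofinality. We do not treat the second main theorem of
\cite{RW19}, on separating the lengths of the two sequences.

\begin{definition}
The \emph{inner mantles} are given by recursion: $M^0$ is the universe,
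$M^{j+1}$ is the mantle of $M^j$, and $M^i=\bigcap_{j<i}M^j$ for limit $i$. The
\emph{iterated $\HOD$s} $\HOD^j$ are given by the same recursion with $\HOD$ in
place of the mantle. Either sequence \emph{stabilizes before $\eta$} if its
terms with indices $j$ and $j+1$ are equal for some $j<\eta$.
\end{definition}

As in \cite{RW19}, the background theory is G\"odel--Bernays set theory $\GB$,
with choice for sets but without global choice. A statement about $M^\eta$ or
$\HOD^\eta$ includes the assertion that the sequence up to $\eta$ is coded by
one class. It also includes that the earlier terms are inner models, of $\ZFC$
for mantles and of $\ZF$ for $\HOD$s, so that the recursion makes sense. When
we speak of generics we think of the ground model as countable.

Coding sets into the $\GCH$ pattern goes back to McAloon \cite{McA71}. Our
successor step adapts the product argument of \cite[Theorem 66]{FHR15}, and our
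coding points and their division into levels follow \cite{RW19}. The proof in
\cite{RW19} uses an iteration along a reversed well-order, a projection theorem
for generalized Cohen iterations \cite{Rei18}, and a lemma of Jech on chains of
Boolean algebras \cite{Jec75}. We need none of these. Besides basic facts about
products, we use only the definability of grounds and the \emph{intermediate
model theorem} \cite[Lemma 15.43]{Jec03}: if $W\subseteq N\subseteq W[g]$ are
models of $\ZFC$ and $g$ is set-generic over $W$, then $W$ is a ground of $N$.

Transfinite descending sequences of iterated $\HOD$s were constructed by Jech
\cite{Jec75} and Zadro\.zny \cite{Zad83}. Reitz and Williams attribute to
Zadro\.zny the $\HOD$ half of $(*_\eta)$, for all ordinals and for $\Ord$. We
have not been able to consult his formulation. The version they report is
refuted at $\omega$ under $\PFA$ by Main Theorem~\ref{main:limit}, which says
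nothing about length $\Ord$. Intersections of the tails of a generic sequence
have been studied by Kanovei, Sabok, and Zapletal \cite{KSZ13}, Larson and
Zapletal \cite{LZ20}, and Shani \cite{Sha21}. It is known from that work that
the generic modulo finite changes leaves traces in the intersection. This
phenomenon underlies both of our theorems.

Section~\ref{sec:forcing} defines the forcing. Main
Theorem~\ref{main:successor} is proved in Section~\ref{sec:successor}, and Main
Theorem~\ref{main:limit} in Section~\ref{sec:limit}, which can be read
independently.

\section{The definition of the forcing}\label{sec:forcing}

Fix $\eta$. We will force with a product of Cohen forcings from $V$ and find
models $N_0\supseteq N_1\supseteq\dots\supseteq N_{\eta+1}=V$ inside the
extension. Each coordinate of the product gets a level $j\le\eta$, and some
coordinates are declared active. The model $N_j$ contains the generic at the
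active coordinates of level at least $j$. Those of level exactly $j$ are chosen
so that the $\GCH$ pattern of $N_j$ codes $N_{j+1}$.

If infinitely many levels are removed one at a time, something survives, namely
the generic modulo finitely many levels. So we put this object into every $N_j$
with $j\le\eta$ from the start, and discard it in the last step. We form it
from all coordinates, active or not. It then does not depend on the coding,
which is why it can be discarded.

A \emph{coding point} is a cardinal $\kappa=\delta^+$, where
$\delta>\max(\eta,\omega)$ is a strong limit cardinal but not a limit of strong
limit cardinals. Let $R$ be the class of coding points. For $\kappa\in R$ put
\[
\Qbb_\kappa=
\begin{cases}
\Add(\kappa,\kappa^{+++}) & \text{if } 2^\kappa=\kappa^+,\\
\Add(\kappa^+,1) & \text{otherwise.}
\end{cases}
\]
This forcing is $\mathord<\kappa$-closed and reverses the truth value of the
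$\GCH$ at $\kappa$. (In the first case it has the $\kappa^{++}$-chain
condition.) View its conditions as partial functions from a set $D_\kappa$ to
$2$, of size less than $\kappa$ or $\kappa^+$ respectively, with the $D_\kappa$
pairwise disjoint.

Let $\Pbb$ be the set-support product of the $\Qbb_\kappa$. A condition is then
a set-sized partial function from $D=\bigcup_{\kappa\in R} D_\kappa$ to $2$,
and a generic is a total function $G\colon D\to2$. For $S\subseteq R$ we write
$p\rest S$, $G\rest S$, and $\Pbb\rest S$ for the restrictions to
$\bigcup_{\kappa\in S}D_\kappa$. An ordinal $\theta$ in this position stands
for $R\cap\theta$, and $\Pbb_\theta=\Pbb\rest\theta$.

If $\kappa=\delta^+\in R$, then $|\Pbb_\kappa|<\delta$ and
$\Pbb\rest(R\setminus\kappa)$ is $\mathord<\kappa$-closed. Easton's analysis of
products therefore applies; see \cite[Chapter 15]{Jec03} and \cite{Rei07}. It
shows that $\Pbb$ satisfies the forcing theorem and preserves $\GB$, and that
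every sequence of ordinals of length less than $\kappa$ in $V[G]$ lies in
$V[G\rest\kappa]$. The same holds for each $\Pbb\rest S$. In particular, no new
$\eta$-sequences of ordinals are added.

For $p\in\Pbb$, let $G^p$ be the result of overwriting $G$ with $p$. By
density, $G$ restricted to $\dom p$ is a condition. So $G^p$ arises from $G$ by
flipping the bits in a set from $V$. Such a flip is an automorphism of $\Pbb$,
so $G^p$ is generic too.

\begin{lemma}\label{lem:switch}
Let $N$ be an inner model of $\ZFC$ with $V\subseteq N\subseteq V[G]$. Then $N$
has the same coding points as $V$. For $\kappa\in R$, the models $N$ and $V$
disagree about the $\GCH$ at $\kappa$ if $G\rest\{\kappa\}\in N$, and they
agree if $N\subseteq V[G\rest(R\setminus\{\kappa\})]$.
\end{lemma}

\begin{proof}
For $\delta^+\in R$, all new subsets of $\delta$ are added by a forcing of size
less than $\delta$. So in $V[G]$ the cardinal $\delta$ is still a strong limit
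and has the same successor. Every other strong limit of $V$ is a limit of such
$\delta$ or is at most $\max(\eta,\omega)$, so it is preserved too. Being a
strong limit is downward absolute, and the first assertion follows.

For the second, let $(V',V'')$ be $(V[G\rest\{\kappa\}],V[G])$ in the first
case and $(V,V[G\rest(R\setminus\{\kappa\})])$ in the second. Then
$V'\subseteq N\subseteq V''$. We pass from $V'$ to $V''$ by a forcing of size
less than $\kappa$, followed by one which adds no sequences shorter than the
next coding point. So $V'$ and $V''$ have the same $\kappa^+$ and
$\kappa^{++}$, and they agree on whether $\kappa^{++}$ injects into
$\mathcal P(\kappa)$. Hence $N$ agrees with both.
\end{proof}

Next we need some bookkeeping. Let $\Cbb$ be the forcing which adds a function
$F\colon R\to(\eta+1)\times V$ by set-sized initial segments. This is a form of
the usual forcing for global choice, so it adds no sets and preserves $\GB$
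\cite{Fel71}. We force with $\Cbb$ first and from now on count $F$ among the
classes of the ground model. Write $F(\kappa)=(\ell(\kappa),z(\kappa))$, and
call $\ell(\kappa)$ the \emph{level} of $\kappa$. By genericity, every
set-length sequence of possible values occurs in $F$ on arbitrarily high blocks
of consecutive coding points.

\begin{definition}\label{def:X}
Let $G\colon D\to2$ be any function. For $p\in\Pbb$ let $\Delta(p)$ be the set
of $\kappa\in R$ such that $p$ disagrees with $G$ somewhere on $D_\kappa$. We
define the following notions simultaneously.
\begin{enumerate}
\item For $j\le\eta$, a class $S\subseteq R$ is \emph{$j$-small} if it meets
only finitely many levels and contains no active point of level at least $j$.
Every $S\subseteq R$ is \emph{$(\eta+1)$-small}.
\item For $j\le\eta+1$, let
$X_j=X_j(G)=\{p\in\Pbb:\Delta(p)\text{ is $j$-small}\}$.
\item A point $\kappa\in R$ is \emph{active} if exactly one of these two
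statements is true:
\[
V\models 2^\kappa=\kappa^+,
\qquad\qquad
z(\kappa)\in X_{\ell(\kappa)+1}\cap\Pbb_\kappa.
\]
\end{enumerate}
\end{definition}

This is an ordinary recursion on $\kappa$, since $X_j\cap\Pbb_\kappa$ depends
only on $G\rest\kappa$ and on the active points below $\kappa$. The $j$-small
classes form an ideal, which grows with $j$. Every condition contained in $G$
belongs to $X_0$, and
\[
X_0\subseteq X_1\subseteq\dots\subseteq X_{\eta+1}=\Pbb,
\qquad
X_i=\bigcup_{j<i}X_j\quad\text{for limit } i\le\eta.
\]
The last equation holds because a small class meets only finitely many levels.
From now on $G$ is generic for $\Pbb$.

\begin{lemma}\label{lem:invariance}
Let $j\le\eta+1$.
\begin{enumerate}
\item If $p\in X_j$, then $X_j(G^p)=X_j$.
\item If $S$ is a $j$-small class of the ground model, then $X_j$ is a class of
$V[G\rest(R\setminus S)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
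We show that $X_j(G')=X_j(G)$ whenever $G'\colon D\to2$ agrees with $G$ outside
a class $S\subseteq R$ which is $j$-small for $G$. Then (1) follows by taking
$S=\Delta(p)$, and (2) follows by letting $G'$ be zero on $S$.

Suppose inductively that $G$ and $G'$ have the same active points of level at
least $j$ below $\kappa$. For $p\in\Pbb_\kappa$, the two versions of
$\Delta(p)$ differ only within $S\cap\kappa$, which is $k$-small for all
$k\ge j$. So $X_k\cap\Pbb_\kappa$ is the same for $G$ and $G'$ whenever
$k\ge j$. Hence if $\ell(\kappa)\ge j$, then $\kappa$ is active for both or for
neither. This carries the induction.
\end{proof}

Given a class $X\subseteq\Pbb$ of $V[G]$ with $\emptyset\in X$, put
\[
V[X]=\bigcup_e L[e^{-1}X],
\qquad\text{where } e^{-1}X=\{\xi: e(\xi)\in X\}
\]
and $e$ ranges over the ordinal-length sequences in $V$. This is the least
inner model of $\ZFC$ which contains $V$ and all the sets $X\cap a$ for
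$a\in V$. To see this, note first that $\emptyset\in X$ and $1\notin X$, so
every set of ordinals in $V$ has the form $e^{-1}X$. Next, by concatenating
sequences, any set many of the models $L[e^{-1}X]$ are contained in a single
one. So each rank initial segment of $V[X]$ is a rank initial segment of some
$L[e^{-1}X]$. Thus $V[X]$ is almost universal, is closed under the G\"odel
operations, and satisfies choice.

Our models are
\[
N_j=V[X_j]\qquad (j\le\eta+1).
\]
Clearly $N_{\eta+1}=V$. For $j<k\le\eta$, a condition is in $X_k$ if and only
if erasing finitely many of its levels below $k$ puts it in $X_j$. So the $N_j$
decrease, and the whole sequence is definable from $V$, $F$, and $X_0$.

It remains to present $N_0$ as a forcing extension of $V$.

\begin{definition}
For $p,q\in\Pbb$, write $q\preceq p$ if $q\forces_\Pbb p\in\dot X_0$. Let
$\Sbb(\eta)$ be the two-step iteration of $\Cbb$ followed by $(\Pbb,\preceq)$.
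\end{definition}

Whether $q\preceq p$ is a question about a set forcing $\Pbb_\theta$ and an
initial segment of $F$. So $\Sbb(\eta)$ is uniformly definable in $\eta$.

\begin{lemma}\label{lem:projection}
The generic filters for $(\Pbb,\preceq)$ are exactly the classes $X_0(G)$, for
$G$ generic for $\Pbb$. The corresponding extension is a model of $\GB$ whose
sets are those of $N_0$.
\end{lemma}

\begin{proof}
If $q\le p$ then $q\preceq p$. By the forcing theorem, $X_0$ consists of the
$p$ such that $q\preceq p$ for some $q\subseteq G$. If $q\in X_0$ and
$q\preceq p$, then $p\in X_0(G^q)=X_0$ by Lemma~\ref{lem:invariance}. It
follows that $\preceq$ is transitive and that $X_0$ is a filter.

The identity is a projection from $(\Pbb,\le)$ to $(\Pbb,\preceq)$. That is, if
$q\preceq p$, then some $r\le p$ has $r\preceq q$. Indeed, take a generic
$G\supseteq q$. Then $p\in X_0$, so $q\in X_0=X_0(G^p)$, and some $r\le p$
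contained in $G^p$ forces this.

The rest is the usual theory of projections. If $E$ is $\preceq$-dense, then
the conditions forcing $\dot X_0$ to meet $E$ are $\le$-dense, so $X_0$ is
generic. If $E$ is $\le$-dense, then $\{r\in E:r\le p\}$ is $\preceq$-dense
below $p$. So inside any $\preceq$-generic $H$, and starting from any $p\in H$,
we can build a $\le$-descending sequence which meets every $\le$-dense class.
Its union is a generic $G$ with $X_0(G)\subseteq H$, and hence $X_0(G)=H$.

The same argument shows that $X_0\cap\Pbb_\theta$ is generic for
$(\Pbb_\theta,\preceq)$, so the values of set names are exactly the elements of
$N_0$. A condition forces a statement in $(\Pbb,\preceq)$ if and only if it
forces in $\Pbb$ that the statement holds in the extension by $\dot X_0$. This
gives the forcing theorem, and with it comprehension. Every class $A$ of this
extension is a class of $V[G]$. By replacement there, each rank initial segment
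of $A$ is obtained from a set-sized part of a name for $A$, and so lies in
$N_0$. Hence separation and replacement for classes are inherited from $V[G]$.
\end{proof}

\section{Forcing the ground model to be a successor inner mantle}
\label{sec:successor}

Main Theorem~\ref{main:successor} follows from the next theorem, since
$N_{\eta+1}=V$.

\begin{theorem}
In the extension by $\Sbb(\eta)$ we have $M^j=\HOD^j=N_j$ for all
$j\le\eta+1$, and $N_j\ne N_{j+1}$ for all $j\le\eta$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:projection} we may take the extension to be $N_0$ and argue
in $V[G]$. The sequence of the $N_j$ is a class of the extension, so it is
enough to check that it obeys both recursions and decreases strictly. Fix
$j\le\eta$.

\begin{claim}
$N_{j+1}$ is contained in the mantle and in the $\HOD$ of $N_j$.
\end{claim}

Let $\kappa$ have level $j$. If $\kappa$ is active, then $X_j\cap\Qbb_\kappa$
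is the generic filter at $\kappa$, so $G\rest\{\kappa\}\in N_j$. If not, then
$\{\kappa\}$ is $j$-small, so $N_j\subseteq V[G\rest(R\setminus\{\kappa\})]$ by
Lemma~\ref{lem:invariance}. In both cases, Lemma~\ref{lem:switch} and the
definition of an active point give
\[
N_j\models 2^\kappa=\kappa^+
\quad\Longleftrightarrow\quad
z(\kappa)\in X_{j+1}\cap\Pbb_\kappa.
\]
Now let $e\in V$ be a sequence of length $\mu$. There are arbitrarily high
blocks $\seq{\kappa_\xi:\xi<\mu}$ of consecutive coding points with
$F(\kappa_\xi)=(j,e(\xi))$. On any such block which is high enough,
\[
e^{-1}X_{j+1}=\{\xi<\mu: N_j\models 2^{\kappa_\xi}=\kappa_\xi^+\}.
\]
This set is definable in $N_j$ from $\eta$, $\kappa_0$, and $\mu$. It also
belongs to every ground of $N_j$, because a ground has the same cardinals and
continuum function above some point. So $L[e^{-1}X_{j+1}]$ is contained in the
$\HOD$ and in every ground of $N_j$, which proves the claim.

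\begin{claim}
The mantle and the $\HOD$ of $N_j$ are contained in $N_{j+1}$.
\end{claim}

Let $C$ be the class of points of level $j$ if $j<\eta$, and let $C=R$ if
$j=\eta$. In either case Definition~\ref{def:X} gives two facts.
\begin{enumerate}
\item[(a)] A class $S$ is $(j+1)$-small if and only if $S\setminus C$ is
$j$-small.
\item[(b)] Which subsets of $C$ are $j$-small depends only on which points of
level $j$ are active, and this can be read off from $X_{j+1}$.
\end{enumerate}
Let $x$ be in the mantle or the $\HOD$ of $N_j$. By $\in$-induction we may
assume $x\subseteq N_{j+1}$. Fix $\theta$ with $x\in V[X_j\cap\Pbb_\theta]$,
and put
\begin{gather*}
K=C\cap\theta,\qquad g=G\rest K,\qquad Z=X_j\cap(\Pbb\rest K),\\
Y=X_j\cap(\Pbb\rest(R\setminus K)),\qquad W=V[Y].
\end{gather*}

By (a), $p\in X_{j+1}$ if and only if $p\rest(R\setminus C)\in Y$. So
$N_{j+1}\subseteq W$. Again by (a), $p\in X_j$ if and only if $p\in X_{j+1}$
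and $\Delta(p)\cap C$ is $j$-small. Together with (b), this shows that
$X_j\cap\Pbb_\theta$ can be computed from $X_{j+1}$ and $g$, and that $Y$ can
be computed from $X_{j+1}$ and $G\rest(C\setminus K)$. As $K$ is $(j+1)$-small,
Lemma~\ref{lem:invariance} yields $W\subseteq V[G\rest(R\setminus K)]$. So $g$
is generic over $W$ for $\Pbb\rest K$, by the product lemma. Finally, a
condition is in $X_j$ if and only if its part on $K$ is in $Z$ and the rest is
in $Y$. In summary,
\[
N_{j+1}\subseteq W\subseteq N_j=W[Z]\subseteq W[g]
\qquad\text{and}\qquad x\in N_{j+1}[g].
\]

We check that $x\in W$. By the intermediate model theorem $W$ is a ground of
$N_j$, so it contains the mantle. For $\HOD$, note that by (b) the definition
of $Z$ from $g$ gives a name $\dot Z\in W$. Flipping the bits of $g$ on a set
from $V$ flips the conditions in $Z$ in the same way, and so leaves the model
$W[Z]$ unchanged. Such a flip can put any given condition into $g$. Hence the
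empty condition decides every statement about $W[\dot Z]$ with ordinal
parameters. So every set of ordinals which is ordinal definable in $N_j$ lies
in $W$, and $W$ contains the $\HOD$ of $N_j$.

Now let $\tau\in N_{j+1}$ be a $(\Pbb\rest K)$-name for $x$. Since $x\in W$,
some $q\subseteq g$ forces over $W$ that $\tau=\check x$. Then
$x=\{y\in N_{j+1}: q\forces\check y\in\tau\}$. The atomic forcing relation is
absolute, so $x\in N_{j+1}$, as claimed.

\begin{claim}
If $i\le\eta$ is a limit ordinal, then $N_i=\bigcap_{k<i}N_k$.
\end{claim}

Let $x$ be in the intersection. By $\in$-induction we may assume
$x\subseteq N_i$. Using a well-order in $N_i$ of a superset of $x$, we may
further assume that $x$ is a set of ordinals. For each $k<i$ choose $e_k\in V$
and an ordinal $\gamma_k$ such that $x$ is the $\gamma_k$-th element of
$L[e_k^{-1}X_k]$ in its canonical well-order. The sequence of these choices is
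in $V$, since $\Pbb$ adds no $\eta$-sequences of ordinals.

Take $\theta$ so that $\Pbb_\theta$ contains every condition listed by any
$e_k$. Let $\dot x_k$ be a $\Pbb_\theta$-name for the $\gamma_k$-th element of
$L[e_k^{-1}\dot X_k]$. The value of $\dot x_k$ depends on the generic only
through $X_k$. Fix $p_0\in\Pbb_\theta$, contained in $G$, which forces that all
the $\dot x_k$ are equal. We show that
\[
x=\{\xi:\text{ some } p\le p_0 \text{ in } X_i\cap\Pbb_\theta
\text{ forces } \xi\in\dot x_0\},
\]
from which $x\in N_i$ follows. The inclusion from left to right holds because
conditions contained in $G$ belong to $X_i$. Conversely, suppose that $p$
witnesses that $\xi$ is in the right-hand side. Then $p\in X_k$ for some $k<i$,
so $X_k(G^p)=X_k$ by Lemma~\ref{lem:invariance}. Since $G^p$ extends $p$ and
$p_0$,
\[
\xi\in(\dot x_0)_{G^p}=(\dot x_k)_{G^p}=(\dot x_k)_G=x.
\]
This proves the claim.

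It remains to see that $N_j\neq N_{j+1}$. By the genericity of $F$, there is a
point $\kappa$ of level $j$ such that either $z(\kappa)=\emptyset$ and the
$\GCH$ fails at $\kappa$ in $V$, or $z(\kappa)=1$ and it holds. This point is
active, so $G\rest\{\kappa\}\in N_j$. But $\{\kappa\}$ is $(j+1)$-small, so
$N_{j+1}$ is contained in $V[G\rest(R\setminus\{\kappa\})]$, which omits
$G\rest\{\kappa\}$.
\end{proof}

\section{The obstruction at limit lengths}\label{sec:limit}

We first locate the error in \cite{RW19}. In the forcing $\Mbb(\omega)$ defined
there, the $n$-th coding point has index $n$, and the forcing at a point
depends only on earlier points of larger index. So the first $\omega$ stages
form a full-support product $\prod_n\Qbb^n$ of atomless posets from $V$. Let
$g_n\subseteq\Qbb^n$ be the generic filters. The proof identifies $M^m$ and
$\HOD^m$ with a model $V[G_m]$ which contains $\seq{g_n:n\ge m}$, and it
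concludes that $\bigcap_mV[G_m]=V$. But the set
\[
b=\Bigl\{p\in\Bigl(\prod_n\Qbb^n\Bigr)^V:
p(n)\in g_n\text{ for all but finitely many }n\Bigr\}
\]
lies in every $V[G_m]$, and it is not in $V$. Indeed, any condition has
extensions $q$ and $r$ which are incompatible at every coordinate. Then $q$
forces $q\in\dot b$ and $r$ forces $q\notin\dot b$, so no condition decides
$\dot b$.

The faulty step is the application of Jech's lemma to the Boolean completions
of a descending chain of posets. The lemma requires a continuous chain, and
continuity need not survive completion. Here the posets have trivial
intersection, while the Boolean value of $q\in\dot b$ lies in all their
completions.

We now show that under $\PFA$ no other forcing can establish $(*_\omega)$. We
use two known consequences of $\PFA$. Write $u=^*v$ if the functions $u$ and
$v$ differ at only finitely many points of their common domain. For
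$f\colon\omega\to\omega$ let $I_f=\{(n,k):k\le f(n)\}$.

\begin{fact}[Dow, Simon, and Vaughan \cite{DSV89}]\label{fact:coherent}
Assume $\PFA$. Suppose that $\varphi_f\colon I_f\to\mathbb Z$ is given for each
$f\colon\omega\to\omega$, and that $\varphi_f=^*\varphi_{f'}$ for all $f,f'$.
Then there is $\psi\colon\omega\times\omega\to\mathbb Z$ with
$\psi=^*\varphi_f$ for all $f$.
\end{fact}

A \emph{P-ideal} on a set $T$ is an ideal of countable subsets of $T$,
including the finite ones, such that any countably many members are contained
modulo finite sets in a single member.

\begin{fact}[Todor\v cevi\'c \cite{Tod00}]\label{fact:pid}
Assume $\PFA$ and let $\Jcal$ be a P-ideal on $T$. Either some uncountable
subset of $T$ has all its countable subsets in $\Jcal$, or $T$ is the union of
countably many sets, each of which has finite intersection with every member of
$\Jcal$.
\end{fact}

The hypothesis on tails in the next lemma is a form of the choice-coherence of
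\cite{LZ20}. The invariants in its first case are those of \cite{Sha21}. The
ideal in its second case is modeled on Todor\v cevi\'c's derivation of the
failure of square from Fact~\ref{fact:pid}.

\begin{lemma}\label{lem:tails}
Let $N_0\supseteq N_1\supseteq\cdots$ be an $\omega$-sequence of inner models
of $\ZFC$ whose intersection $V$ satisfies $\ZFC+\PFA$. Let
$r_n\colon\alpha\to2$ be functions with $\seq{r_m:m\ge n}\in N_n$ for all $n$.
Suppose that $\alpha=\omega$, or that every real of $N_0$ is in $V$. Then some
$r_n$ is in $V$.
\end{lemma}

\begin{proof}
We use the following observation repeatedly. If a set can be computed, for each
$n$, from $\seq{r_m:m\ge n}$ and parameters in $V$, then it lies in every $N_n$
and hence in $V$.

Suppose first that $\alpha=\omega$, and write $r(n,k)=r_n(k)$. For $f\in V$,
only finitely many points of $I_f$ have first coordinate below a given $n$. So
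by the observation each $r\rest I_f$ is in $V$, and so is the relation
\[
\{(f,\varphi)\in V:\ \varphi\colon I_f\to2\text{ and }\varphi=^*r\}.
\]
Working in $V$, choose some $\varphi_f$ related to each $f$, and apply
Fact~\ref{fact:coherent}. This gives $\psi\in V$ with $\psi=^*r\rest I_f$ for
all $f\in V$. If no $r_n$ is in $V$, let $f(n)$ be the least $k$ with
$\psi(n,k)\ne r_n(k)$. By the observation $f\in V$. But $\psi$ and $r$ differ
at infinitely many points of $I_f$, a contradiction.

Now suppose that every real of $N_0$ is in $V$. Let $T$ be the set of functions
$a\colon\omega\to\alpha$ in $V$, and put $x_a(n)=r_n(a(n))$. By the
observation, the relation $\{(a,y)\in T\times 2^\omega:y=^*x_a\}$ is in $V$. So
we can choose a family $\seq{y_a:a\in T}\in V$ with $y_a=^*x_a$. Let $h(a)$ be
the least $m$ such that $y_a$ and $x_a$ agree from $m$ on. For each $n$, the
function $a\mapsto\max(h(a),n)$ can be computed from $\seq{r_m:m\ge n}$. Hence
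\[
\Jcal=\{A\in V:\ A\subseteq T\text{ is countable in $V$, and
$h\rest A$ is finite-to-one}\}
\]
belongs to $V$.

This is a P-ideal in $V$. Given a sequence $\seq{A_k:k<\omega}\in V$ of
members, the restriction of $h$ to $\bigcup_kA_k$ is coded by a real of $N_0$,
so it is in $V$. Therefore $\bigcup_k\{a\in A_k:h(a)\ge k\}$ is in $\Jcal$, and
it contains each $A_k$ modulo a finite set.

The first alternative of Fact~\ref{fact:pid} fails. Indeed, $N_0$ and $V$ have
the same $\omega_1$. So given an injective $\omega_1$-sequence in $V$ of
elements of $T$, the function $h$ takes some value infinitely often on a
countable initial segment of it. Thus in $V$ we have $T=\bigcup_kT_k$, where no
$T_k$ has an infinite subset in $\Jcal$.

On each $T_k$ the function $h$ is bounded. Otherwise, fix a well-order of $T$
in $V$ and let $a_n$ be the least element of $T_k$ with $h(a_n)>n$. By the
observation, $\seq{a_n:n<\omega}$ is in $V$. Its range is then an infinite
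subset of $T_k$ in $\Jcal$.

Finally, there is $k$ such that $\{a(n):a\in T_k\}=\alpha$ for all but finitely
many $n$. If not, then in $V$ we could choose $n_0<n_1<\cdots$ and $a\in T$
with $a(n_k)\notin\{a'(n_k):a'\in T_k\}$ for all $k$, and this $a$ would lie in
no $T_k$. For this $k$, and all large enough $n$ above the bound for $h$ on
$T_k$,
\[
r_n=\{(a(n),y_a(n)):a\in T_k\}\in V.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:limit}]
Work in $N$. Let $H^j$ stand for $\HOD^j$ in case (1) and for $M^j$ in case
(2). Fix in $V$ an increasing sequence $\seq{j_n:n<\omega}$ cofinal in $\eta$,
and put $N_n=H^{j_n+1}$. These are models of $\ZFC$ with intersection $V$. If
some $N_n$ equals $V$, then the sequence stabilizes before $\eta$. So suppose
not. Then each $N_n$ has a set of ordinals outside $V$.

If every $N_n$ has a real outside $V$, let $\alpha=\omega$. Otherwise, discard
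finitely many terms so that every real of $N_0$ is in $V$, and take $\alpha$ so
large that each $N_n$ has a function $\alpha\to2$ outside $V$. To contradict
Lemma~\ref{lem:tails}, it suffices to choose functions $r_n\colon\alpha\to2$ in
$N_n\setminus V$ so that $\seq{r_m:m\ge n}\in N_n$ for all $n$.

In case (1), let $r_n$ be the least such function in the canonical well-order
of $\HOD$ as defined in $H^{j_n}$. Apply reflection to the class coding the
sequence of the $H^j$. This gives $\beta>\alpha+\omega$ such that, for all
$j<\eta$, the formulas defining $\HOD$ and its canonical well-order are
absolute between $H^j$ and $H^j\cap N_{(\beta)}$. Here $N_{(\beta)}$ is the set
of elements of $N$ of rank less than $\beta$. The sets $H^j\cap N_{(\beta)}$
for $j_n<j\le\eta$, together with these well-orders, are then obtained from
$N_n\cap N_{(\beta)}$ by an absolute recursion on sets. So $N_n$ can compute
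$\seq{r_m:m>n}$, and it also contains $r_n$.

In case (2), any choice of the $r_n$ works. Fix an enumeration in $N_n$ of its
functions $\alpha\to2$. The positions of the $r_m$ for $m\ge n$ form an
$\omega$-sequence of ordinals, which by hypothesis is in $V$. So
$\seq{r_m:m\ge n}\in N_n$.
\end{proof}

Two questions remain. The first concerns the ordinals which neither main
theorem covers.

\begin{question}
Is $(*_\eta)$ provable for limit ordinals $\eta$ of uncountable cofinality?
\end{question}

The second concerns the conjecture of Fuchs, Hamkins, and Reitz, which involves
only mantles. Main Theorem~\ref{main:successor} confirms it at successor
ordinals. Main Theorem~\ref{main:limit} shows that a proof at $\omega$ would
have to add $\omega$-sequences of ordinals over models of $\PFA$.

\begin{question}
Can a model of $\PFA$ be the $\omega$-th inner mantle of an outer model whose
sequence of inner mantles does not stabilize before $\omega$?
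\end{question}

\end{document}
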